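\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\fu{{\mathfrak u}}
\def\fv{{\mathfrak v}}
\def\cT{{\mathcal T}}
\def\cL{{\mathcal L}}
\def\ii{{\mathrm i}}
\def\trp{{\,{}^t\!}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Hyperelliptic KdV solutions in nearly linear time]
{A graphical representation of hyperelliptic KdV solutions in a nearly linear number of operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing methods for drawing a hyperelliptic solution of the KdV equation of genus $g$ spend at least of the order of $g$ operations on every plotted point.
We show that the cost of the genus has to be paid only once for the whole graph.
For every real regular solution, suitably scaled, the values at $N$ points which fill a space-time rectangle with at least unit density are obtained within $\varepsilon$ by $O((g+N)\Lambda^3)$ exact arithmetic operations.
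Here $\Lambda$ is logarithmic in $g$, $N$, $1/\varepsilon$ and the distance from the origin.
The constant is absolute, so that the bound is uniform as the curve degenerates, and the bound is optimal up to the logarithmic factor.
All the values are read from one continued fraction of a meromorphic function on the curve, without periods or theta series.
For arbitrary complex hyperelliptic curves we obtain a similar bound with a backward error estimate.
\end{abstract}

\maketitle

{\bf Keywords:}
hyperelliptic $\wp$ functions; graphical representation; finite-gap solutions; Darboux transformation; fast nonlinear Fourier transform.

{\bf MSC2020:} 14H70; 14H40; 35Q53; 65Y20.

\section{Introduction}

The finite-gap solutions of the Korteweg--de Vries (KdV) equation were found in the 1970s \cite{Dub, IM}.
They are the restrictions of the Baker--Weierstrass function $\wp_{gg}$ to a plane in the Jacobian of a hyperelliptic curve of genus $g$ \cite{Baker, BEL}, and they are the nonlinear counterparts of sums of $g$ harmonics.
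A sum of $g$ harmonics can be drawn at $N$ sufficiently dense points in about $g+N$ operations, up to logarithms, by the nonuniform fast Fourier transform \cite{DR}.
It is natural to ask whether the nonlinear solutions can be drawn as quickly.

The theta series gives reliable values in low genus \cite{DHBHS, FK}.
Elkies and Kieffer evaluate it in time quasi-linear in the precision \cite{EK}, but the cost grows at least exponentially with $g$.
Smirnov computes the $\wp$ functions of genus two by Richelot isogenies \cite{Smi}.
The Riemann--Hilbert method of Trogdon and Deconinck \cite{TD} was carried to very large genus by Bilman, Nabelek and Trogdon \cite{BNT}.
It solves a linear system with at least $g$ unknowns at each point, and its error analysis is left open in \cite{BNT}.

Matsutani proposed to use only the algebraic data of the curve \cite{Mat23}.
He drew $\wp_{22}$ for real curves of genus two by applying Euler's method to the Dubrovin equations, changing the sheet at each branch point.
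Recently he removed the change of sheets and applied the Runge--Kutta method, in the setting of the gauged modified KdV equation \cite{Mat26}.
These schemes move all the $g$ points of the divisor at every step, and the number of steps grows like a power of $1/\varepsilon$ for the accuracy $\varepsilon$.
In all the methods mentioned so far, $N$ values of the nonlinear solution cost at least of the order of $gN$ operations.

In this paper we keep the algebraic viewpoint of \cite{Mat23} and replace the product $gN$ by the sum $g+N$.
Scale the branch points into $[0,1]$.
Take $N$ points in the space-time plane, and let $d_k$ be the distance of the $k$-th point from the preceding one, starting at the origin.
We prove in Theorem \ref{th:main} that the $N$ values are obtained within $\varepsilon$ by
$$
O\Bigl(\Bigl(g+\sum_{k=1}^N\min\{g,1+d_k\}\Bigr)\Lambda^3\Bigr),
\qquad \Lambda=\log_2\frac{g+N+\sum_k d_k}{\varepsilon},
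$$
operations, with an absolute constant.
Thus, after an initial cost, a point near the preceding one costs only a power of $\Lambda$.
To our knowledge, no bound of this kind has been given before.
The operations are exact operations on real numbers, and we do not estimate rounding errors.

The method replaces the flow by a chain of Darboux transformations.
Each of them is an exact translation on the Jacobian, so that the only error is an error of the phase.
We construct explicit parameters for which $O(d+\log(1/\varepsilon))$ transformations move the solution by a prescribed vector of length $d$.
We bound the effect of the phase error independently of the curve, and we show that the chain never breaks down.
The chain is a continued fraction, whose coefficients can be computed all together without forming the intermediate divisors.

Several ingredients are known.
Darboux--B\"acklund maps as translations on hyperelliptic Jacobians and as discretizations of the flow are studied by Kuznetsov and Vanhaecke \cite{KV}.
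The expression of the times by power sums is due to Miwa \cite{Miwa}.
Our recursion for the continued fraction is the usual one in fast rational interpolation \cite{BL}.
For long jumps we multiply a small divisor by an integer, as Couveignes and Edixhoven do in the Jacobi inversion problem \cite{CE}, using Cantor's algorithm \cite{Can}.
The closest fast algorithms concern multi-solitons of the nonlinear Schr\"odinger equation.
That of Wahls and Poor \cite{WP} gives $N$ samples in $O(N\log^2N)$ operations but does not prescribe the norming constants.
That of Vaibhav \cite{Vai} gives a prescribed $K$-soliton in $O(N(K+\log^2N))$ operations, with convergence of first or second order.

\bigskip

The paper is arranged in the following way.
Section two recalls the relation between the KdV equation and the $\wp$ functions, and approximates the flow by Darboux transformations.
Section three gives the algorithm and proves its accuracy and its cost.
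Section four discusses the scope and the limitations of the result.

\section{The KdV equation and the Baker--Weierstrass hyperelliptic $\wp$ functions of genus $g$}

Let $X$ be the curve of genus $g\ge1$ given by
\begin{equation}
y^2=f(x)=\prod_{i=1}^{2g+1}(x-b_i)=x^{2g+1}+\lambda_{2g}x^{2g}+\cdots+\lambda_0
\label{eq:curve}
\end{equation}
and the point $\infty$, where the $b_i$ are distinct and $|b_i|\le1$.
Put $a(x)=\trp(1,x,\ldots,x^{g-1})$ and $\nu=a(x)\,dx/2y$.
For a divisor $D=\sum_{j=1}^g(x_j,y_j)$, let $w(D)=\sum_j\int_\infty^{(x_j,y_j)}\nu$.
Equalities involving $w$ are understood modulo the periods.
We write $\cL(D)$ for the space of meromorphic functions whose poles are bounded by $D$.

We call $D$ \emph{admissible} if it is effective of degree $g$, does not contain $\infty$, and is non-special, i.e., $\cL(D)=\CC$.
An admissible divisor is determined by $w(D)$.
It is represented by its Mumford pair $(U,Q)$, where $U=\prod_j(x-x_j)$, $\deg Q<g$, $Q(x_j)=y_j$ and $U$ divides $f-Q^2$ \cite[Chapter IIIa]{Mum}.
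The Jacobi inversion formula reads $\wp_{gg}(w(D))=x_1+\cdots+x_g$ \cite{Baker, BEL}.
We put
$$
\fu(u):=-\lambda_{2g}-2\wp_{gg}(u),\qquad \fu(D):=\fu(w(D))=\sum_ib_i-2\sum_jx_j .
$$

The part $|x|>1$ of $X$ is parametrized by $|z|>1$ as
\begin{equation}
P(z)=(x,y),\qquad x=z^2,\qquad y=z^{2g+1}\prod_i(1-b_i/z^2)^{1/2},
\label{eq:chart}
\end{equation}
with principal square roots.
For admissible $D$, the space $\cL(D+\infty)$ is spanned by $1$ and
\begin{equation}
m_D:=\frac{y+Q(x)}{U(x)}=z-\frac{\fu(D)}{2z}+O(z^{-2}).
\label{eq:m}
\end{equation}
Hence $m_D$ is its only element of the form $z+O(1/z)$.

For a function $\varphi$ holomorphic on $|z|\le2$, let
$$
\|\varphi\|:=\max_{|z|\le2}|\varphi(z)|,\qquad
\langle\varphi\rangle:=\frac1{2\pi\ii}\oint_{|z|=2}\varphi\,\nu\ \in\CC^g .
$$
We have $\nu=a(z^2)z\,dz/y=\sum_{k\ge1}\langle z^k\rangle z^{-k-1}dz$.
Termwise integration gives
\begin{equation}
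\int_\infty^{P(p)}\nu=\langle\log(1-z/p)\rangle,\qquad |p|>2.
\label{eq:miwa}
\end{equation}
Moreover $\langle sz-4tz^3\rangle=(s+2\lambda_{2g}t)e_g-4te_{g-1}$, where $e_1,\ldots,e_g$ is the standard basis and $e_0=0$.
Fix an admissible $D_0$ and put $u^0=w(D_0)$.
It is classical \cite{Dub, IM, BEL} that
\begin{equation}
\fv(s,t):=\fu\bigl(u^0+\langle sz-4tz^3\rangle\bigr)
\label{eq:v}
\end{equation}
solves the KdV equation $\partial_t\fv+6\fv\partial_s\fv+\partial_s^3\fv=0$.
For $g=2$, the solution in \cite[Theorem 2.1]{Mat23} is its Galilean transform $\fv(s-6\lambda_4t,t)+\lambda_4$.

By the \emph{real case} we mean that
$$
0\le b_1<b_2<\cdots<b_{2g+1}\le1\quad\text{and}\quad D_0\in\cT,
$$
where $\cT$ is the torus of the divisors with $x_j\in[b_{2j-1},b_{2j}]$, $j=1,\ldots,g$.
These divisors are admissible, since the $x_j$ are distinct, and they give the real regular solutions.
The restriction to $[0,1]$ is only a choice of units.
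For general real branch points put $K=(b_{2g+1}-b_1)^{1/2}$; the solution is then $b_1+K^2\fv(K(s-6b_1t),K^3t)$, where $\fv$ belongs to the branch points $(b_i-b_1)/K^2$.

The real forms $\theta_j=dx_j/2y_j$ are a coframe on $\cT$.
So are the components of $du=\sum_ja(x_j)\theta_j$, by the Vandermonde determinant.
The dual vector fields are complete, since $\cT$ is compact.
Therefore
\begin{equation}
w(\cT)+\RR^g=w(\cT).
\label{eq:torus}
\end{equation}
We call $\varphi$ \emph{real} if its Taylor coefficients are real.
In the real case such a function has $\langle\varphi\rangle\in\RR^g$.

The following estimates involve neither the genus nor the distances between the branch points.

\begin{lemma}\label{lm:est}
In the real case, let $D\in\cT$. For $|z|\ge2$ we have
\begin{equation}
\frac{y}{zU}=e^{E}\ \text{ with }\ |E|\le\frac13,\qquad
\Bigl|\frac QU\Bigr|\le\frac16,\qquad |m_D-z|\le1 .
\label{eq:est}
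\end{equation}
For every real $\chi$ holomorphic on $|z|\le2$,
\begin{equation}
|\fu(w(D)+\langle\chi\rangle)-\fu(D)|\le2\|\chi\| .
\label{eq:lip}
\end{equation}
\end{lemma}

\begin{proof}
Taking the logarithm of
$$
\frac{y^2}{xU^2}=\frac{x-b_{2g+1}}{x}\prod_{j=1}^g\frac{x-b_{2j-1}}{x-x_j}\cdot\frac{x-b_{2j}}{x-x_j},
$$
we obtain $E=-\int_0^{b_{2g+1}}\xi(r)\,dr/(x-r)$.
Here $\xi=0$ on $(b_{2j-1},x_j)$, $\xi=1$ on $(x_j,b_{2j})$, and $\xi=1/2$ elsewhere.
Since $|x-r|\ge3$, we have $|E|\le1/3$.

Next write
$$
\frac{\prod_{i=1}^g(x-b_{2i-1})}{U}=1+\sum_j\frac{\alpha_j}{x-x_j},\qquad
\frac{\prod_{i=1}^g(x-b_{2i})}{U}=1-\sum_j\frac{\beta_j}{x-x_j}.
$$
By interlacing, $\alpha_j,\beta_j\ge0$.
The coefficients of $1/x$ give $\sum_j(\alpha_j+\beta_j)=\sum_j(b_{2j}-b_{2j-1})\le1$.
Now $Q/U=\sum_j\rho_j/(x-x_j)$ with $\rho_j=y_j/U'(x_j)$, and $\rho_j^2=\alpha_j\beta_j(b_{2g+1}-x_j)\le\alpha_j\beta_j$.
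Hence $\sum_j|\rho_j|\le1/2$ and $|Q/U|\le1/6$.
On $|z|=2$ it follows that $|m_D-z|\le2(e^{1/3}-1)+1/6<1$.
The maximum principle extends this to $|z|\ge2$.

Let $l_j$ be the Lagrange polynomials for $x_1,\ldots,x_g$, so that $a(x)=\sum_jl_j(x)a(x_j)$.
On the vector $du=a(x)$ the form $\theta_j$ has the value $l_j(x)$.
Thus the derivative of $\wp_{gg}$ in the direction $a(x)$ is $\sum_j2y_jl_j(x)=2Q(x)$.
By linearity, its derivative in the direction $\langle\chi\rangle$ is
$$
\frac1{2\pi\ii}\oint_{|z|=2}\chi\,\frac{2Qz}{y}\,dz
=\frac1{\pi\ii}\oint_{|z|=2}\chi\,\frac QU\,e^{-E}dz ,
$$
whose modulus is at most $\frac23e^{1/3}\|\chi\|\le\|\chi\|$.
By (\ref{eq:torus}), this bound holds on the whole segment from $w(D)$ to $w(D)+\langle\chi\rangle$, which proves (\ref{eq:lip}).
\end{proof}

The next lemma is the Darboux transformation in the form that we need; cf.\ \cite{KV}.
It holds for complex curves as well.

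\begin{lemma}\label{lm:dar}
Let $D$ be admissible, $|p|>2$, $P(p)\notin D$, and $c=m_D(p)$.
Then
\begin{equation}
\operatorname{div}(m_D-c)=P(p)+D'-D-\infty
\label{eq:div}
\end{equation}
with an admissible $D'$, and
\begin{gather}
w(D')=w(D)-\langle\log(1-z/p)\rangle,\label{eq:shift}\\
m_{D'}=\frac{z^2-p^2}{m_D-c}-c,\qquad \fu(D')=2(p^2-c^2)-\fu(D).\label{eq:step}
\end{gather}
\end{lemma}

\begin{proof}
The function $m_D-c$ vanishes at $P(p)$ and has a simple pole at $\infty$.
Hence (\ref{eq:div}) defines an effective divisor $D'$ of degree $g$ which does not contain $\infty$.
Multiplication by $m_D-c$ identifies $\cL(D')$ with the elements of $\CC+\CC m_D$ which vanish at $P(p)$.
This space has dimension one, so $D'$ is admissible.
Abel's theorem and (\ref{eq:miwa}) give (\ref{eq:shift}).

The function $(x-p^2)/(m_D-c)$ has the divisor $P(-p)+D-D'-\infty$, and so it belongs to $\cL(D'+\infty)$.
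By (\ref{eq:m}), its expansion is
$$
z+c+\bigl(c^2-p^2+\fu(D)/2\bigr)z^{-1}+O(z^{-2}).
$$
Comparing it with (\ref{eq:m}) for $D'$, we obtain (\ref{eq:step}).
\end{proof}

Starting from an admissible $D_0$, we apply Lemma \ref{lm:dar} successively with distinct \emph{nodes} $p_1,\ldots,p_L$ and obtain $D_1,\ldots,D_L$.
We say that the nodes form a \emph{chain} if $P(p_i)$ belongs neither to $D_{i-1}$ nor to $D_0$, for every $i$.
Put $m_i=m_{D_i}$ and $c_i=m_{i-1}(p_i)$.
Then (\ref{eq:step}) is the Thiele continued fraction
$$
m_0=c_1+\cfrac{x-p_1^2}{c_1+c_2+\cfrac{x-p_2^2}{c_2+c_3+\cdots}}\ ,
$$
and its coefficients determine the values of $\fu$: for even $r$,
\begin{equation}
\fu(D_r)=\fu(D_0)+2\sum_{i=1}^r(-1)^i(p_i^2-c_i^2).
\label{eq:sum}
\end{equation}

\begin{lemma}\label{lm:chain}
In the real case, let the nodes be distinct, with $|p_i|\ge6$ and $p_{2i}=\overline{p_{2i-1}}$.
Then they form a chain, and $D_{2i}\in\cT$ for every $i$.
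\end{lemma}

\begin{proof}
No divisor of $\cT$ has a point in $|z|\ge2$.
By induction it suffices to treat the first pair.
With $h=m_0-z$ we have
$$
\frac{m_0(z)-c_1}{z-p_1}=1+\frac{h(z)-h(p_1)}{z-p_1}.
$$
The last term is holomorphic on $|z|\ge2$ and vanishes at infinity.
By (\ref{eq:est}), its modulus is at most $1/2$ on $|z|=2$, and hence on $|z|\ge2$.
So the left side has no zero there, and by (\ref{eq:div}) the divisor $D_1$ has no point there.
Thus the second step is defined.
The vector $w(D_2)-w(D_0)$ is real by (\ref{eq:shift}).
Since $D_2$ is determined by $w(D_2)$, (\ref{eq:torus}) gives $D_2\in\cT$.
\end{proof}

It remains to choose nodes whose translations (\ref{eq:shift}) add up to a given space-time displacement.
We take equally spaced points on a circle and move them by a conformal map.

\begin{theorem}\label{th:nodes}
Let $n\ge2$ be even, and let $\varphi=\sigma z-4\tau z^3$, where $\sigma,\tau\in\CC$ satisfy
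\begin{equation}
20|\sigma|+32000|\tau|\le n/8 .
\label{eq:small}
\end{equation}
For $j=1,\ldots,n$, the equation
\begin{equation}
p\,e^{\varphi(p)/n}=\zeta_j,\qquad \zeta_j:=8e^{(2j-1)\pi\ii/n},
\label{eq:nodes}
\end{equation}
has a unique solution $p_j^*$ in $|p|\le20$.
If $|p_j-p_j^*|\le2^{-n}$ for all $j$, then $|p_j|\ge6$ and
\begin{equation}
\Bigl\|\varphi+\sum_{j=1}^n\log(1-z/p_j)\Bigr\|\le4n2^{-n}.
\label{eq:phase}
\end{equation}
If $\varphi$ is real, then $p^*_{n+1-j}=\overline{p_j^*}$.
The $p_j^*$ can be computed within $2^{-n-1}$ by $O(n^3)$ arithmetic operations.
\end{theorem}

\begin{proof}
On $|p|\le20$ we have $|\varphi|/n\le1/8$ and $|\varphi'|/n\le3/160$.
For $|\zeta|\le16$, the map $p\mapsto\zeta e^{-\varphi(p)/n}$ sends this disc into $|p|\le19$, and its derivative has modulus at most $3/8$.
It has a unique fixed point $\psi(\zeta)$, which is holomorphic in $\zeta$ as a uniform limit of iterates.
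We have $|\psi(\zeta)|\ge e^{-1/8}|\zeta|$.
In particular $p_j^*=\psi(\zeta_j)$ has modulus greater than $7$, and $|p_j|\ge6$.
The symmetry for real $\varphi$ follows from the uniqueness.
Each $p_j^*$ is found by $O(n)$ iterations, in which $\zeta_j$ and the exponential are replaced by $O(n)$ terms of geometrically convergent series.
This gives the cost.

Fix $|z|\le2$ and put $H(\zeta)=\log(1-z/\psi(\zeta))=\sum_{k}h_k\zeta^k$ on $4\le|\zeta|\le16$.
There $|z/\psi|<3/5$, so that $|H|<1$, and Cauchy's estimate gives $|h_k|8^k\le2^{-|k|}$.
The sum $\sum_j\zeta_j^k$ vanishes unless $n$ divides $k$, and then it has modulus $n8^k$.
As in the usual analysis of the trapezoidal rule \cite{TW}, we obtain
$$
\Bigl|\sum_{j=1}^nH(\zeta_j)-nh_0\Bigr|\le\frac{2n2^{-n}}{1-2^{-n}}\le3n2^{-n}.
$$
The image $\gamma$ of the circle $|\zeta|=8$ under $\psi$ lies in $|p|>7$.
It winds once around $0$, because $\psi(\zeta)/\zeta$ has a single-valued logarithm.
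The substitution $\zeta=pe^{\varphi(p)/n}$ gives
$$
h_0=\frac1{2\pi\ii}\oint_\gamma\Bigl(-\sum_{k\ge1}\frac{z^k}{kp^k}\Bigr)
\Bigl(\frac1p+\frac{\varphi'(p)}n\Bigr)dp=-\frac{\varphi(z)}n .
$$
Finally $|\partial_p\log(1-z/p)|<1$ for $|p|\ge6$.
Replacing the $p_j^*$ by the $p_j$ therefore adds at most $n2^{-n}$, and (\ref{eq:phase}) follows.
\end{proof}

We call such $p_1,\ldots,p_n$ a \emph{block} for $(\sigma,\tau)$.
By (\ref{eq:shift}), a block translates $w(D)$ by $\langle\varphi+\chi\rangle$ with $\|\chi\|\le4n2^{-n}$.
Note that (\ref{eq:small}) allows the displacement to grow in proportion to $n$.

\section{Graphical representation of the $\wp$ function}

An \emph{operation} is an addition, subtraction, multiplication, division, square root or comparison of real numbers, performed exactly.
The corresponding arithmetic on complex numbers, including the principal square root, costs $O(1)$ operations.
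We use the following standard bounds for polynomials of degree at most $d$, $d\ge2$ \cite[Chapters 8--11]{GG}.
Multiplication and division with remainder cost $O(d\log d)$.
The product of $d$ linear factors, evaluation at $d$ points, interpolation and the extended Euclidean algorithm cost $O(d\log^2d)$.
With these routines, Cantor's composition and fast reduction \cite{Can} compute the reduced Mumford pair of the sum or difference of any two divisor classes in $O(g\log^2 (2g))$ operations.

We first show that a chain can be run at a cost which does not involve $g$.
The recursion is of the type in \cite{BL}.

\begin{lemma}\label{lm:fast}
Let $p_1,\ldots,p_L$ be a chain.
From the nodes and the values $m_0(p_1),\ldots,m_0(p_L)$, the numbers $c_1,\ldots,c_L$ are computed by $O(L\log^2(2L))$ operations.
\end{lemma}

\begin{proof}
Put
$$
F_k=\prod_{i=1}^k\frac{m_{i-1}-c_i}{z-p_i},\quad
\Phi_k=F_k\begin{pmatrix}1\\ m_k\end{pmatrix},\quad
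G_k=\begin{pmatrix}-c_k&1\\ z^2-p_k^2+c_k^2&-c_k\end{pmatrix}.
$$
By (\ref{eq:div}), the divisor of $F_k$ on $1<|z|<\infty$ is the part of $D_k-D_0$ lying there.
Hence every $\Phi_k$ is holomorphic at all the nodes, and $F_{k-1}(p_k)\ne0$.
By (\ref{eq:step}), $G_k\Phi_{k-1}=(z-p_k)\Phi_k$.
For $i<k$ we thus have
\begin{equation}
G_{i,k}\Phi_i=\Pi_{i,k}\Phi_k,\quad
G_{i,k}:=G_k\cdots G_{i+1},\quad \Pi_{i,k}:=\prod_{r=i+1}^k(z-p_r).
\label{eq:transfer}
\end{equation}

We describe a recursive procedure.
Its input is the polynomial vector $V$ of degree less than $k-i$ which agrees with $\Phi_i$ at $p_{i+1},\ldots,p_k$.
Its output is $c_{i+1},\ldots,c_k$, $G_{i,k}$ and $\Pi_{i,k}$.
The polynomials $\Pi$ which occur are computed beforehand by a product tree.

If $k=i+1$, then $c_k$ is the second component of $V$ divided by the first.
Otherwise let $j=\lfloor(i+k)/2\rfloor$.
We apply the procedure to $V\bmod\Pi_{i,j}$ and obtain $G_{i,j}$.
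By (\ref{eq:transfer}), $G_{i,j}V$ agrees with $\Pi_{i,j}\Phi_j$ at $p_{i+1},\ldots,p_k$.
It is therefore divisible by $\Pi_{i,j}$, and the quotient agrees with $\Phi_j$ at $p_{j+1},\ldots,p_k$.
We apply the procedure to this quotient modulo $\Pi_{j,k}$, and form $G_{i,k}=G_{j,k}G_{i,j}$.

All these polynomials have degree $O(k-i)$.
The cost $C(L)$ satisfies $C(L)\le C(\lfloor L/2\rfloor)+C(\lceil L/2\rceil)+O(L\log L)$, and so $C(L)=O(L\log^2(2L))$.
The first input is obtained by interpolating $\Phi_0=\trp(1,m_0)$.
\end{proof}

We now assume the real case.
The data are the $b_i$, the points of $D_0$, a tolerance $0<\varepsilon\le1/2$, and the points $(s_k,t_k)\in\RR^2$, $k=1,\ldots,N$, at which the graph is wanted.
With $(s_0,t_0)=(0,0)$, put
$$
d_k=|s_k-s_{k-1}|+|t_k-t_{k-1}|,\qquad \ell=\sum_{k=1}^Nd_k,\qquad
\Lambda=\log_2\frac{g+N+\ell}{\varepsilon}.
$$
We call the index $k$ \emph{long} if $d_k>g$, and \emph{short} otherwise.
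A \emph{run} is a maximal sequence of consecutive short indices.
The algorithm is the following.

\begin{enumerate}
\item
Let $n=2\lceil\Lambda\rceil+44$.
Compute the coefficients of $f$ and the Mumford pair of $D^{(0)}:=D_0$.

\item
For each $k$, let $\delta_k=(s_k-s_{k-1},t_k-t_{k-1})$ if $k$ is short, and $\delta_k=(s_k,t_k)$ if $k$ is long.
Let $J_k\ge1$ be the least power of two such that $\delta_k/J_k$ satisfies (\ref{eq:small}).
Compute a block $B_k$ for $\delta_k/J_k$ within $2^{-n-1}$, arranged in conjugate pairs.

\item
For each long $k$, compute by Cantor's algorithm and repeated doubling the reduced divisor $D^{(k)}$ of the class
$$
D_0-g\infty-J_k\sum_{p\in B_k}(P(p)-\infty).
$$
Output $\fu(D^{(k)})$, which is read from its polynomial $U$.

\item
For each run $k'+1,\ldots,k''$, list $J_k$ copies of $B_k$ for $k=k'+1,\ldots,k''$ in this order.
Move the nodes by at most $2^{-n-1}$ so that they become distinct and the pairs remain conjugate.

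\item
With the Mumford pair $(U,Q)$ of $D^{(k')}$, compute at all the nodes $p$ of the run
\begin{equation}
m_{D^{(k')}}(p)=p\sqrt{\frac{f(p^2)}{p^2U(p^2)^2}}+\frac{Q(p^2)}{U(p^2)},
\label{eq:values}
\end{equation}
using the principal square root.

\item
Compute the $c_i$ of the run by Lemma \ref{lm:fast}.
For each $k$ in the run, output the value (\ref{eq:sum}), with $D^{(k')}$ in place of $D_0$, at the end of the last copy of $B_k$.
\end{enumerate}

\begin{theorem}\label{th:main}
In the real case, the algorithm never divides by zero, and its $k$-th output differs from $\fv(s_k,t_k)$ by at most $\varepsilon$ for every $k$.
It uses at most
$$
C\Bigl(g+\sum_{k=1}^N\min\{g,1+d_k\}\Bigr)\Lambda^3
$$
operations, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
We first check that the steps are well defined.
By (\ref{eq:miwa}), the class in step 3 differs from that of $D_0-g\infty$ by a real translation.
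Hence $D^{(k)}\in\cT$, by (\ref{eq:torus}) and the uniqueness of the reduced divisor.

For step 4 we sort the pairs by their real parts.
We add to the pairs distinct positive numbers which are smaller than $2^{-n-2}$ and than every nonzero difference of these real parts.
If a pair is real, we also add $\pm2^{-n-2}\ii$ to its two members.
The nodes are now distinct, and each copy of $B_k$ is still a block in the sense of Theorem \ref{th:nodes}.
By Lemma \ref{lm:chain}, the nodes of a run form a chain starting at $D^{(k')}$.
By (\ref{eq:est}), $y/(zU)$ has positive real part at the nodes, which justifies the branch in (\ref{eq:values}).

Next we estimate the error.
By (\ref{eq:miwa}), (\ref{eq:shift}) and (\ref{eq:phase}), the $k$-th output is exactly
\begin{equation}
\fu\bigl(u^0+\langle s_kz-4t_kz^3+\chi_k\rangle\bigr),\qquad
\|\chi_k\|\le4n2^{-n}M_k ,
\label{eq:back}
\end{equation}
where $\chi_k$ is real and $M_k$ is the number of blocks, with multiplicity, used between $D_0$ and this output.
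We have $J_k\le1+2^{19}d_k/n$ for short $k$, and $J_k\le1+2^{19}(d_1+\cdots+d_k)/n$ for long $k$.
An output involves at most one long index, followed by short ones.
Hence $M_k\le2^{19}(N+\ell)$.
Since $n2^{-n}\le2^{-n/2}\le2^{-\Lambda-22}$, we obtain $\|\chi_k\|\le\varepsilon/2$.
The error is at most $\varepsilon$ by (\ref{eq:lip}).

Finally we count the operations.
Step 1 costs $O(g\Lambda^2+N)$, and step 2 costs $O(N\Lambda^3)$.
For a long index, the $n$ points $P(p)$ cost $O(gn)$ by (\ref{eq:chart}), and there are $O(n+\log J_k)=O(\Lambda)$ operations in the Jacobian.
Thus step 3 costs $O(g\Lambda^3)$ for each long index.

A run has $L=\sum nJ_k\le\sum(n+2^{19}d_k)$ nodes, the sum being taken over the run, and $\log(g+L)=O(\Lambda)$.
By sorting, multipoint evaluation and Lemma \ref{lm:fast}, steps 4--6 cost $O((g+L)\Lambda^2)$ for this run.
The number of runs exceeds the number $N'$ of long indices by at most one.
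The total is therefore
$$
O\Bigl(\Bigl(g+gN'+\sum_{k\text{ short}}(1+d_k)\Bigr)\Lambda^3\Bigr).
$$
For long $k$ we have $g=\min\{g,1+d_k\}$, and for short $k$ we have $1+d_k\le2\min\{g,1+d_k\}$.
This proves the theorem.
\end{proof}

We are free to choose the order of the points.
This gives the cost of a whole picture.

\begin{corollary}\label{cr:picture}
In the real case, let $N$ arbitrary points be given in a rectangle whose sides in the $s$ and $t$ directions are $S\ge1$ and $T\ge1$, and which is contained in $|s|,|t|\le R$.
The values of $\fv$ at these points are computed within $\varepsilon$ by
$$
O\Bigl(\bigl(g+N+S+T+\sqrt{NST}\,\bigr)\log^3\frac{g+N+R}{\varepsilon}\Bigr)
$$
operations.
If $N\ge ST$, the first factor is $O(g+N)$.
No deterministic algorithm with tolerance $\varepsilon<1/6$ can replace $g+N$ by a quantity of smaller order.
\end{corollary}

\begin{proof}
Cut the rectangle into $q=\lceil\sqrt{NT/S}\,\rceil$ strips of height $T/q$.
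Sort the points by strips, and by $s$ within a strip.
Then
$$
\sum_{k\ge2}d_k\le2qS+NT/q+T=O(S+T+\sqrt{NST}\,).
$$
The first point contributes at most $g$ to the sum in Theorem \ref{th:main}, and $\ell\le4NR$.
This gives the upper bound.

For the lower bound, note that $N$ values have to be written.
Take $b_i=i/(2g+1)$ and $D_0=\sum_j(b_{2j-1},0)$, and let the origin be one of the points.
Suppose that at least $g/2$ points of $D_0$ are not read.
Moving each of them to $(b_{2j},0)$ leaves the output unchanged, but it changes $\fv(0,0)$ by at least $g/(2g+1)\ge1/3>2\varepsilon$.
\end{proof}

For complex curves, and for the other real components of the Jacobian, the solution may have poles, and there is no uniform bound like (\ref{eq:lip}).
The estimate (\ref{eq:back}) survives as a backward error estimate.
Collisions of the points of the divisor need no special treatment.

\begin{theorem}\label{th:complex}
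Let $X$ be any curve (\ref{eq:curve}) with distinct complex $b_i$, $|b_i|\le1$.
Let $D_0$ be any admissible divisor, given by its Mumford pair, and let $(s_k,t_k)\in\CC^2$.
A randomized version of the algorithm, with an expected number $O((g+N+\ell)\Lambda^3)$ of operations and random bits, returns the exact values
$$
\fu\bigl(u^0+\langle s_kz-4t_kz^3+\chi_k\rangle\bigr),\qquad k=1,\ldots,N,
$$
for some functions $\chi_k$ with $\|\chi_k\|\le\varepsilon$.
Thus the time of the KdV hierarchy along $\langle z^r\rangle$ is perturbed by at most $2^{-r}\varepsilon$.
\end{theorem}

\begin{proof}
We treat every index as short, so that there is one run, with $L=O(N\Lambda+\ell)$ nodes.
We drop the conjugate pairs and modify steps 4 and 5.

In step 4, let $M$ be the least power of two with $M\ge2L(3g+L)$.
Add to each node, independently, $2^{-n-1}r/M$ with $r$ uniform in $\{1,\ldots,M\}$.
Once $p_1,\ldots,p_{i-1}$ are fixed and form a chain, at most $3g+L$ values are forbidden for $p_i$: the earlier nodes, the zeros of $U(z^2)$, and the points of $D_{i-1}$.
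So all of them are avoided with probability at least $1/2$.
A failure appears as a division by zero, either in (\ref{eq:values}) or in the procedure of Lemma \ref{lm:fast}, and then we start again.

In step 5, the sign of $y(p)=\pm\sqrt{f(p^2)}$ is found from
$$
y(p)=p^{2g+1}\exp\Bigl(-\sum_{r\ge1}\frac{b_1^r+\cdots+b_{2g+1}^r}{2rp^{2r}}\Bigr).
$$
Since $|p|\ge6$, it suffices to take $O(\Lambda)$ terms of the series, and to replace $e^{A}$ by $(1+2^{-j}A)^{2^j}$ with $j=O(\Lambda)$, to obtain $y(p)$ with relative error less than $1/2$.
This determines the sign, at a total cost $O((g+L)\Lambda)$.
The proof of (\ref{eq:back}), the bound for $\chi_k$ and the count for a run are unchanged.
\end{proof}

\section{Discussion and Conclusion}

We have shown that the graph of a real regular hyperelliptic KdV solution can be computed in a number of operations which is nearly linear in the size of the input and the output together.
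As in \cite{Mat23}, the only data are the branch points and the initial divisor.
In contrast with the quadrature of the Dubrovin equations, the algorithm never approaches a branch point, its error is bounded a priori, and the accuracy enters the cost only through a logarithm.
Since no constant depends on the distances between the $b_i$, the nearly degenerate curves drawn in \cite{Mat23} are covered by the same bound as any other curve.

The unit of length in our statements is $1/K$, where $K^2=b_{2g+1}-b_1$ before scaling.
For instance, if a periodic potential of fixed period is approximated by its first $g$ gaps, as in \cite{BNT}, then $K$ is of order $g$.
One period has scaled length $O(g)$.
By Theorem \ref{th:main}, the profile over a period at any prescribed time is obtained at $N$ points in $g+N$ operations, up to logarithmic factors.

The result has three limitations.
First, it counts exact operations, and we have proved no bound for the bit complexity or the rounding errors.
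A soliton at distance $S$ changes the values (\ref{eq:values}) only by an amount exponentially small in $S$, so one should expect the working precision to grow at least linearly with the length of a run.
Shorter runs can be enforced by declaring more indices long, at the price of $O(g\Lambda^3)$ operations each.
Second, the constants in (\ref{eq:small}) were chosen to keep the proof short, and we report no numerical experiments.
Third, for complex curves we control only the backward error.
It remains open whether the same cost can be reached with a working precision which is only polylogarithmic in $g$, $N$ and $1/\varepsilon$.

\end{document}
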